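# Good Primes Have Density Zero via a Rigidity Theorem for Stationary Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A prime $p_n$ is called good if $p_n^2>p_{n-i}p_{n+i}$ for all $0<i<n$, and midpoint convex if $2p_n<p_{n-i}+p_{n+i}$ for all $0<i<n$. Pomerance proved in 1979 that there are infinitely many primes of each kind, and he asked whether their indices have density zero. We answer both questions affirmatively and unconditionally. More generally, we show that for almost all $n$ the second differences $p_{n+i}+p_{n-i}-2p_n$ change sign arbitrarily often in any range $i\le K(n)$ with $K(n)\to\infty$. The same holds in every set of primes of positive lower relative density. The main ingredient is a rigidity theorem: a walk with stationary ergodic increments that is midpoint concave at the origin with positive probability must return close to a straight line with substantial probability. A local form of the upper bound sieve excludes this for the primes.

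## 1 Introduction

Let $p_n$ be the $n$th prime. The study of the convexity of this sequence goes back to Erdős and Turán [5], who showed that both $p_{n+1}+p_{n-1}-2p_n$ and $p_{n+1}p_{n-1}-p_n^2$ change sign infinitely often. One can also compare $p_n$ with all of its symmetric pairs of neighbours at once. Define

$$
\mathcal G=\{n:\ p_n^2>p_{n-i}p_{n+i}\text{ for all }0<i<n\},\qquad
\mathcal M=\{n:\ 2p_n<p_{n-i}+p_{n+i}\text{ for all }0<i<n\}.
$$

The primes indexed by $\mathcal G$ are called *good*, and those indexed by $\mathcal M$ are called *midpoint convex*.

Pomerance [17] proved that both sets are infinite, which for $\mathcal G$ confirmed a conjecture of Selfridge. He asked whether they have density zero. Both questions appear in Section A14 of Guy's problem book [11]. Our first theorem settles them.

**Theorem 1.** *The sets $\mathcal G$ and $\mathcal M$ have natural density zero.*

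If the gaps between primes were independent, then $i\mapsto p_{n+i}+p_{n-i}-2p_n$ would be a symmetric random walk, and such a walk rarely stays on one side of the origin for long. No independence of this kind is known. Our next result shows that this consequence of it holds nonetheless.

**Theorem 2 (Informal).** *For every $\varepsilon>0$ there are $\eta>0$ and $K$ such that, for all $n$ outside a set of upper density $\varepsilon$, the numbers $p_{n+i}+p_{n-i}-2p_n$ with $1\le i\le K$ include one above $\eta\log n$ and one below $-\eta\log n$.*

The proof uses only sieve upper bounds for the primes. It therefore applies to every set of primes of positive lower relative density.

### 1.1 Rigidity of Midpoint Concave Walks

We replace independence by a statement about arbitrary stationary sequences. Let $(S_k)_{k\in\mathbb Z}$ be a walk with $S_0=0$ whose increments are stationary and ergodic with mean $\lambda$. Such a walk can satisfy $S_i+S_{-i}\le0$ for all $i$ with positive probability. For example, if the increments alternate between $1$ and $2$, the probability is $1/2$. In this example $S_k=k\lambda$ for every even $k$. We show that some such rigidity is always present.

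**Theorem 3 (Informal).** *If $S_i+S_{-i}\le 0$ for all $i\geq 1$ with probability $\delta$, then for every $\eta>0$,*
$$\limsup_{k\to\infty}\mathbb P(|S_k-k\lambda|<\eta)\ge\delta^2/2 .$$

The lower bound does not deteriorate as $\eta\to0$. For the walks that arise as limits of prime gaps, the sieve bounds the left side by $O(\eta)$.

### 1.2 Background and Comparisons with Earlier Work

(i) **The prime number graph.** Pomerance [17] found elements of $\mathcal M$ and $\mathcal G$ as vertices of the convex hulls of the points $(n,p_n)$ and $(n,\log p_n)$. Tutaj [20] and McNew [13] studied such vertices further. McNew showed that $O(x^{2/3}(\log x)^{-2/3})$ primes up to $x$ give vertices of the first hull, and the name "midpoint convex" is his. Kominers, Mrazović, Pomerance and Solé [12] recently studied collinear points of the graph. These results concern points lying on distinguished lines. A midpoint convex prime need not lie on a supporting line, so they do not bound $\mathcal M$ from above.

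(ii) **Oscillation of consecutive gaps.** Erdős [4] showed that each sign in the Erdős–Turán problem occurs for a positive proportion of $n$. Hence $\mathcal G$ and $\mathcal M$ have upper density less than one. Pintz [16] proved the Erdős–Pólya–Turán conjecture on sign changes of linear combinations of consecutive gaps. Brüdern and Elsholtz [1] treated oscillations in moderately dense sets of primes. A recent preprint [15] shows that a positive proportion of gaps exceed any fixed multiple of $\log p$. These results produce infinitely many indices, or a positive proportion of them, whereas Pomerance's questions concern almost all indices. We know of no earlier proof that either set has density zero.

(iii) **Sieve majorants.** The use of an upper bound sieve to show that gaps cannot concentrate is due to Erdős [3]. We need such a bound separately in almost every interval whose length is a large multiple of $\log x$. We obtain it from the divisor sums of Goldston and Yıldırım [8], in the smoothed form used by Green and Tao [10, Appendix D], and from Gallagher's average of the singular series [7]. The idea of combining a sieve majorant with Roth's theorem is due to Green [9].

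(iv) **Ergodic theory.** The passage to a stationary limit and the ergodic form of Roth's theorem are due to Furstenberg [6]. The classical criterion for a stationary sequence to be a coboundary is tightness of its partial sums [18]. Proposition 2 below needs only a one-sided condition on an event of positive probability. Its proof is a minimum principle, related in spirit to stability results for midpoint convex functions [14].

**Notation.** We write $\bar d(E)=\limsup_N N^{-1}\#(E\cap[1,N])$. The letters $p,p',p''$ denote primes, and $\mu$ is the Möbius function. Implied constants are absolute unless stated otherwise.

**Outline.** Section 2 states the results on primes and sketches the argument. Section 3 states the rigidity theorem, and Section 4 discusses what remains open. The proofs are in Section 5. Section 6 proves two standard sieve estimates in the form we need.

## 2 Second Differences of Primes and Density Bounds

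### 2.1 Density Bounds

Let $q_1<q_2<\cdots$ be any sequence of primes such that, for some constant $B\geq 1$,
$$q_n\le Bn\log n\quad\text{for all large }n. \tag{1}$$
The sequence of all primes satisfies (1) with $B=2$. For $0<i<n$, put
$$D_n(i)=q_{n+i}+q_{n-i}-2q_n .$$

**Theorem 4.** *There is an absolute constant $C$ with the following property. Assume (1), and fix $\eta>0$ and an integer $i_0\ge1$. For $K\ge i_0$ let*
$$E_K^{\pm}=\{n>K:\ \pm D_n(i)\le\eta\log n\ \text{ for all } i_0\le i\le K\}.$$
*Then, for each choice of sign,*
$$\lim_{K\to\infty}\bar d(E_K^\pm)\le C\sqrt{B\eta}.$$

**Corollary 1.** *Assume (1), and let $K(n)<n$ be integers tending to infinity. For every $m$, the set of $n$ for which $D_n(1),\dots,D_n(K(n))$ has fewer than $m$ sign changes has density zero.*

The arithmetic input is the following proposition.

**Proposition 1.** *Let $x\to\infty$ through the integers, and put $L=\log x$.*

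*(a) We have $\sum_{p\le x}\#\{p':p\le p'\le p+L\}\ll x/L$.*

*(b) Fix $0<\eta\le1$, $y\ge2\eta$ and $U\ge1$, and put*
$$Q(p)=\#\{(p',p''):\ p\le p'<p+UL,\ \ |p''-p'-yL|<\eta L\}.$$
*For an absolute constant $C_0\geq 1$,*
$$\limsup_{x\to\infty}\frac Lx\,\#\{p\le x:\ Q(p)>C_0\eta U\}\ll\frac1{\eta\sqrt U}.$$

**Remark 1.** A bound for the mean of $Q(p)$ would not suffice. The walk $S_k=k\lambda$, with $\lambda$ uniform on $[1,2]$, satisfies $\mathbb P(|S_k-y|<\eta)\le2\eta$ for all $k\ge1$ and all $y$. Yet all its second differences vanish. Part (b) excludes such mixtures, because it gives a bound in almost every ergodic component.

### 2.2 Overview of the Density Bound

The proof of Theorem 4 has three steps.

- **Step 1.** We view the gaps around a random $q_n$ in units of $\log x$ and pass to a stationary limit. The density in question is at most the probability of the event $A$ that $\pm(S_i+S_{-i})\le\eta$ for all $i\ge i_0$.
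- **Step 2.** Proposition 1 shows that almost every ergodic component has positive mean gap $\lambda$ and satisfies $\mathbb P(|S_k-k\lambda|<\eta)\ll\lambda\eta$ for all large $k$.
- **Step 3.** The rigidity theorem gives $\mathbb P(A)^2\ll\lambda\eta$ in each such component. The average of $\lambda$ over the components is at most $B$.

## 3 Rigidity for Stationary Walks

This section involves no number theory. Let $T$ be an invertible, ergodic, measure preserving transformation of a standard probability space $(\Omega,\mathbb P)$. Let $g$ be a real integrable function with mean $\lambda$. Define $S_0=0$ and $S_{k+1}-S_k=g\circ T^k$ for $k\in\mathbb Z$, so that
$$S_{n+k}=S_n+S_k\circ T^n .$$
Fix $\eta>0$ and an integer $i_0\ge1$, and set
$$A=\{S_i+S_{-i}\le\eta\ \text{ for all } i\ge i_0\}.$$

**Theorem 5.** *We have*
$$\mathbb P(A)^2\le2\limsup_{k\to\infty}\mathbb P(|S_k-k\lambda|<\eta).$$

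The first half of the proof shows that the walk is a stationary perturbation of a line.

**Proposition 2.** *If $\mathbb P(A)>0$, there is a measurable function $e:\Omega\to\mathbb R$ such that, almost surely,*
$$S_k=k\lambda+e\circ T^k-e\qquad\text{for all }k\in\mathbb Z .$$

The second half uses Roth's theorem to show that, on $A$, the value of $e$ is determined to within $2\eta$ by the almost periodic part of the system.

**Remark 2.** No mixing and no moment beyond the first are assumed. For a nondegenerate walk with independent increments, the right side in Theorem 5 is zero.

## 4 Discussions

(i) Our argument uses compactness and gives no rate in Theorem 1. The Poisson model for prime gaps [7], together with Sparre Andersen's theorem [19], predicts that the $n$ with $p_{n+i}+p_{n-i}>2p_n$ for all $i\le K$ have density $\binom{2K}{K}4^{-K}$. We do not prove any explicit decay in $K$.

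(ii) Section A14 of [11] also asks whether $\min_{0<i<n}(p_{n-i}+p_{n+i}-2p_n)$ is unbounded above. That question requires the construction of rare configurations, and our upper bounds do not address it.

## 5 Proofs

### 5.1 Density bounds

#### 5.1.1 Proof of Theorem 4

We may assume $\eta\le1/2$, since otherwise the claim holds with $C=2$. Fix the sign. The sets $E_K=E_K^\pm$ decrease with $K$, so $\beta=\lim_K\bar d(E_K)$ exists. Choose integers $N_K\to\infty$ such that
$$\#(E_K\cap[1,N_K])\ge(\beta-1/K)N_K. \tag{2}$$

**Step 1: a stationary limit.** Let $\Omega=[0,\infty)^{\mathbb Z}$, with the product topology, coordinates $g_k$ and shift $T$. Define $S_k$ as in Section 3 with $g=g_0$.

Given $N$, put $x=q_N$ and $L=\log x$, and set $q_j=0$ for $j\le0$. Let $\mathbb P_N$ be the law of
$$\big((q_{n+k+1}-q_{n+k})/L\big)_{k\in\mathbb Z},$$
where $n$ is uniform on $\{1,\dots,N\}$. Since $L\ge\log N$, condition (1) gives, for large $N$ and fixed $k$,
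$$x/L\le BN,\qquad \mathbb E_N\,g_k\le\frac{q_{N+k+1}}{NL}\le B+o(1). \tag{3}$$

Thus the laws $\mathbb P_N$ are tight. Let $\mathbb P$ be the weak limit of a subsequence of $(\mathbb P_{N_K})$. The shift changes $\mathbb P_N$ by $O(1/N)$ in total variation, so $\mathbb P$ is shift invariant. By (3), $\mathbb E g_0\le B$.

The events
$$A_{K'}=\{\pm(S_i+S_{-i})\le\eta\text{ for }i_0\le i\le K'\}$$
are closed and decrease with $K'$. Since $\log n\le L$ for $n\le N$, inequality (2) gives $\mathbb P_{N_K}(A_{K'})\ge\beta-1/K$ whenever $K\ge K'$. By the portmanteau theorem, the event $A=\bigcap_{K'}A_{K'}$ satisfies
$$\mathbb P(A)\ge\beta. \tag{4}$$

**Step 2: the sieve in each ergodic component.** Under $\mathbb P_N$, the inequality $S_k<1$ with $k\geq1$ forces $[q_n,q_n+L]$ to contain more than $k$ primes. The event $\{S_k<1\}$ is open, so Proposition 1(a) and (3) give $\mathbb P(S_k<1)\ll B/k$. Hence
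$$\mathbb P(S_k=0\text{ for all }k\ge1)=0. \tag{5}$$

For $y\ge4\eta$ and $U\ge1$, define
$$Q^*(y,U)=\#\{(j,j'):\ 0\le j<j',\ S_j<U,\ |S_{j'}-S_j-y|<2\eta\}.$$
The event $\{Q^*(y,U)>2C_0\eta U\}$ is open, since it is witnessed by finitely many strict inequalities. Under $\mathbb P_N$ we have $Q^*(y,U)\le Q(q_n)$, where $Q$ is defined with $2\eta$ in place of $\eta$. Proposition 1(b) and (3) therefore give
$$\mathbb P\big(Q^*(y,U)>2C_0\eta U\big)\ll\frac{B}{\eta\sqrt U}.$$
By the Borel–Cantelli lemma, $\mathbb P$-almost surely,
$$\limsup_{l\to\infty}2^{-l}Q^*(y,2^l)\le2C_0\eta\quad\text{for every rational }y\ge4\eta. \tag{6}$$

Now take the ergodic decomposition of $\mathbb P$. For almost every component $\mathbb P'$, the mean $\lambda=\mathbb E'g_0$ is finite, it is positive by (5), and (6) holds $\mathbb P'$-almost surely. Fix such a component.

Let $k\ge5\eta/\lambda$ be an integer, and choose a rational $y$ with $|y-k\lambda|<\eta$. Then $y\ge4\eta$. By the ergodic theorem, the indices $j\ge0$ with $S_j<U$ form an initial segment of length $(1+o(1))U/\lambda$ as $U\to\infty$. Among them, the proportion satisfying $|S_{j+k}-S_j-k\lambda|<\eta$ tends to $\mathbb P'(|S_k-k\lambda|<\eta)$. For each such $j$, the pair $(j,j+k)$ is counted by $Q^*(y,U)$. So (6) yields
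$$\mathbb P'(|S_k-k\lambda|<\eta)\le2C_0\lambda\eta\qquad\text{for all }k\ge5\eta/\lambda. \tag{7}$$

**Step 3: conclusion.** Apply Theorem 5 to $\mathbb P'$ and the function $\pm g_0$. By (7), $\mathbb P'(A)\le2\sqrt{C_0\lambda\eta}$. Integrating over the components, and using (4) and Jensen's inequality, we obtain
$$\beta\le\mathbb P(A)\le2\sqrt{C_0\eta\,\mathbb Eg_0}\le2\sqrt{C_0B\eta}.\qquad\blacksquare$$

#### 5.1.2 Proofs of Theorem 1 and Corollary 1

**Proof of Theorem 1.** We prove the statement for any sequence satisfying (1), with $\mathcal G$ and $\mathcal M$ defined in terms of $q_n$. Take $i_0=1$, and fix $\eta$ and $K$. Every $n\in\mathcal M$ with $n>K$ lies in $E_K^-$.

Next let $n\in\mathcal G$ and $i\le K<n$. Put $a=q_{n+i}-q_n$ and $b=q_n-q_{n-i}$. The inequality $(q_n+a)(q_n-b)<q_n^2$ gives
$$D_n(i)=a-b<\frac{ab}{q_n}\le\frac{(q_{n+K}-q_{n-K})^2}{q_n}.$$
By (1), $\sum_{K<n\le N}(q_{n+K}-q_{n-K})\ll BKN\log N$ for large $N$. Hence $q_{n+K}-q_{n-K}\le\sqrt n$ outside a set of density zero. Off that set we have $D_n(i)<1$, which is at most $\eta\log n$ for large $n$. Thus $\mathcal G\setminus E_K^+$ has density zero.

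Letting $K\to\infty$, Theorem 4 bounds both $\bar d(\mathcal G)$ and $\bar d(\mathcal M)$ by $C\sqrt{B\eta}$. Now let $\eta\to0$. $\blacksquare$

**Proof of Corollary 1.** Given $\varepsilon>0$, choose $\eta$ with $C\sqrt{B\eta}<\varepsilon/(m+1)$. Put $K_0=0$. For $j=1,\dots,m+1$, apply Theorem 4 with $i_0=K_{j-1}+1$ and sign $(-1)^j$. It gives $K_j$ such that, outside a set of upper density $\varepsilon/(m+1)$, some $i\in(K_{j-1},K_j]$ has $(-1)^jD_n(i)>0$. Outside a set of upper density $\varepsilon$, the sequence $D_n(1),\dots,D_n(K_{m+1})$ therefore has at least $m$ sign changes. Finally, $K(n)\ge K_{m+1}$ for large $n$, and $\varepsilon$ is arbitrary. $\blacksquare$

### 5.2 Rigidity results

Replacing $g$ by $g-\lambda$ does not change $A$. We therefore assume $\lambda=0$ throughout this subsection.

#### 5.2.1 Proof of Theorem 5

Let $\mathcal K$ be the Kronecker factor, so that $L^2(\mathcal K)$ is the closed span of the eigenfunctions of $T$. We use the following classical facts; see [6, Section 3] and [2, Chapters 6 and 7].

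**(K1)** For finitely many $u_j\in L^2(\mathcal K)$ and $\varepsilon>0$, the set of $k\geq 1$ with $\max_j\|u_j\circ T^k-u_j\|_2<\varepsilon$ has positive lower density. If $w\perp L^2(\mathcal K)$, then $\langle w,w\circ T^k\rangle\to0$ along a set of $k$ of density one.

**(K2)** For bounded $f_0,f_1,f_2$, the limit
$$\Lambda(f_0,f_1,f_2)=\lim_{K\to\infty}\frac1K\sum_{i=1}^K\mathbb E\big[(f_0\circ T^{-i})\,f_1\,(f_2\circ T^i)\big]$$
exists, and it is unchanged when the three functions are replaced by their conditional expectations given $\mathcal K$. Moreover, $\Lambda(1_Z,1_Z,1_Z)>0$ whenever $\mathbb P(Z)>0$.

**Proof of Theorem 5.** Assume $\mathbb P(A)>0$, and let $e$ be given by Proposition 2. For $j\in\mathbb Z$, put
$$f_j=1_{A\cap\{j\eta\le e<(j+1)\eta\}},\qquad u_j=\mathbb E(f_j\mid\mathcal K),\qquad w_j=f_j-u_j .$$

We claim that
$$u_ju_{j'}=0\ \text{ almost surely whenever } j'\ge j+2. \tag{8}$$
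Let $i\ge i_0$. At a point where $(f_{j'}\circ T^{-i})\,f_j\,(f_{j'}\circ T^i)=1$, the event $A$ occurs, and yet
$$S_i+S_{-i}=e\circ T^i+e\circ T^{-i}-2e>2\eta .$$
So this product vanishes almost surely, and (K2) gives $\Lambda(u_{j'},u_j,u_{j'})=0$. If (8) failed, there would be $\kappa>0$ and a set $Z$ of positive measure with $u_j,u_{j'}\ge\kappa1_Z$. Then $\Lambda(u_{j'},u_j,u_{j'})\ge\kappa^3\Lambda(1_Z,1_Z,1_Z)>0$, a contradiction. This proves (8).

By (8), at most two of the $u_j$ are nonzero at almost every point. Since $\sum_ju_j=\mathbb E(1_A\mid\mathcal K)$, it follows that
$$\sum_j\|u_j\|_2^2\ge\tfrac12\|\mathbb E(1_A\mid\mathcal K)\|_2^2\ge\tfrac12\mathbb P(A)^2. \tag{9}$$

The events $\{f_j\cdot(f_j\circ T^k)=1\}$ are disjoint for distinct $j$, and each implies $|S_k|=|e\circ T^k-e|<\eta$. Both $L^2(\mathcal K)$ and its orthogonal complement are invariant under $T$. Hence, for every $J$,
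$$\mathbb P(|S_k|<\eta)\ge\sum_{|j|\le J}\langle f_j,f_j\circ T^k\rangle=\sum_{|j|\le J}\big(\langle u_j,u_j\circ T^k\rangle+\langle w_j,w_j\circ T^k\rangle\big).$$
By (K1), the upper limit of the right side as $k\to\infty$ is at least $\sum_{|j|\le J}\|u_j\|_2^2$. Let $J\to\infty$ and apply (9). $\blacksquare$

#### 5.2.2 Proof of Proposition 2

The main step is to bound the walk from below at its visits to $A$.

**Lemma 1.** *If $\lambda=0$ and $\mathbb P(A)>0$, then for almost every $\omega$,*
$$\inf\{S_n(\omega):\ n\ge0,\ T^n\omega\in A\}>-\infty .$$

**Proof.** Let $r(\omega)=\min\{n\ge0:T^n\omega\in A\}$, which is almost surely finite by ergodicity. Put $c(\omega)=r(\omega)+|S_{r(\omega)}(\omega)|$. Choose positive integers $C_1$ and then $C_2$ such that
$$\mathbb P(c>C_1)<\frac1{10},\qquad \mathbb P(c>C_2)<\frac1{20(C_1+1)} .$$

Fix a typical $\omega$, and write
$$\mathcal A=\{n\ge0:T^n\omega\in A\},\qquad c_n=c(T^n\omega),\qquad n^*=n+r(T^n\omega).$$
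By the ergodic theorem, $S_n=o(n)$, and there is $t_0=t_0(\omega)\ge2\max(i_0,C_1)$ such that for all $t\ge t_0$,
$$\#\{0\le n\le2t:c_n>C_1\}\le\frac t4,\qquad\#\{0\le n\le5t:c_n>C_2\}\le\frac t{4(C_1+1)}. \tag{10}$$

Let $0<\varepsilon\le1$, and put $F(n)=S_n(\omega)+\varepsilon n$. Then $F(0)=0$ and $F(n)\to\infty$. So $F$ attains its minimum over $\mathcal A$ at some point $t$. Write $m=F(t)$. The definitions of $A$ and $c$ give
$$2F(n)\ge F(n-i)+F(n+i)-\eta\qquad(n\in\mathcal A,\ i\ge i_0), \tag{11}$$
$$F(n)\ge F(n^*)-c_n\ge m-c_n,\qquad 0\le n^*-n\le c_n\qquad(n\ge0). \tag{12}$$

Suppose first that $t\ge t_0$. We claim that there is an integer $i\in[i_0,t]$ such that, with $u=(t+i)^*$,
$$c_{t-i}\le C_1,\qquad c_{t+i}\le C_1,\qquad c_{2u}\le C_2. \tag{13}$$
There are more than $t/2$ candidates for $i$. By (10), at most $t/4$ of them violate one of the first two conditions. For the others, we have $2u\le4t+2C_1\le5t$, and each value of $u$ arises from at most $C_1+1$ values of $i$. By (10) again, at most $t/4$ of them violate the third condition. This proves the claim.

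Apply (11) at the point $u$ with step $u$, so that the left endpoint is the origin. With (12) and (13), this gives
$$F(t+i)\ge F(u)-C_1\ge\frac{F(0)+F(2u)-\eta}2-C_1\ge\frac{m-C_2-\eta}2-C_1 .$$
Next apply (11) at the point $t$ with step $i$:
$$2m\ge F(t-i)+F(t+i)-\eta\ge(m-C_1)+\frac{m-C_2-\eta}2-C_1-\eta .$$
Rearranging, we get $m\ge-4C_1-C_2-3\eta$.

If instead $t<t_0$, then $m\ge\min_{0\le n<t_0}S_n(\omega)$. In both cases $m$ is bounded below independently of $\varepsilon$. Since $S_n(\omega)+\varepsilon n\ge m$ for all $n\in\mathcal A$, letting $\varepsilon\to0$ proves the lemma. $\blacksquare$

**Proof of Proposition 2.** Define
$$h(\omega)=\liminf_{n\to\infty,\ T^n\omega\in A}S_n(\omega).$$
Then $h=g+h\circ T$, and Lemma 1 gives $h>-\infty$ almost surely. It remains to show that $h<\infty$.

The walk $(S_{-k})_k$ is generated by $T^{-1}$ and the function $-g\circ T^{-1}$, and it defines the same event $A$. Lemma 1 applies to it as well. So there are a constant $C_3$ and a set $A'\subseteq A$ of positive measure such that
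$$S_{-n}(\omega')\ge-C_3\qquad\text{whenever }\omega'\in A',\ n\ge0,\ T^{-n}\omega'\in A .$$
Almost every $\omega\in A$ has $T^n\omega\in A'$ for infinitely many $n\geq 0$. For these $n$,
$$S_n(\omega)=-S_{-n}(T^n\omega)\le C_3 .$$
Thus the invariant event $\{h<\infty\}$ has positive measure, and hence full measure. The function $e=-h$ satisfies $g=e\circ T-e$, as required. $\blacksquare$

### 5.3 Proof of Proposition 1

Fix a smooth real function $\chi$ supported on $[-1,1]$ with $\chi(0)=1$. Put $R=x^{1/10}$ and
$$\Theta(t)=\sum_{d\mid t}\mu(d)\,\chi\Big(\frac{\log d}{\log R}\Big),\qquad\nu(t)=\Theta(t)^2\log R .$$
Then $\nu\ge0$, and $\nu(p)=L/10$ for primes $p>R$.

For $m\ge0$, let $I_m$ be the set of integers in $(m\eta L,(m+1)\eta L]$, and put
$$V_m(t)=\frac1{\eta L}\sum_{h\in I_m}\nu(t+h).$$
For $t\ge R$ we have
$$\#\{p\in t+I_m\}\le10\eta V_m(t). \tag{14}$$

In this proof $\mathbb E$ denotes the average over $t\in\{1,\dots,x\}$. Let $\gamma=\gamma_2$ be the constant of Lemma 2 below. We claim that, for $b\le4$ and fixed $m_1,\dots,m_b$,
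$$\limsup_{x\to\infty}\mathbb E\prod_{j=1}^bV_{m_j}\ll\eta^{1-b},\qquad\text{and}\qquad\mathbb E\prod_{j=1}^bV_{m_j}\to\gamma^b\ \text{ if the $m_j$ are distinct.} \tag{15}$$

To see this, expand the product and group the tuples of shifts according to which coordinates coincide. Consider a pattern that occurs and has $r$ distinct shifts, with multiplicities $b_1,\dots,b_r$. Each of these shifts ranges over one of the intervals $I_{m_j}$. By Lemmas 2 and 3, the contribution of the pattern is
$$\big(\gamma_{2b_1}\cdots\gamma_{2b_r}+o(1)\big)(\eta L)^{r-b}(\log R)^{b-r}=\gamma_{2b_1}\cdots\gamma_{2b_r}(10\eta)^{r-b}+o(1).$$
When the $m_j$ are distinct, only $r=b$ occurs. This proves (15).

**Part (a).** Let $\varpi(t)$ be the number of primes in $(t,t+2L]$. Using (14) and (15) with $\eta=1$, and the trivial bound for $t<R$, we get
$$\sum_{t\le x}\varpi(t)^2\ll x. \tag{16}$$
If $L+1<p\le x$ and $p\le p'\le p+L$, then both primes lie in $(t,t+2L]$ for each of the $\lfloor L\rfloor$ integers $t\in[p-L,p)$. The primes $p\le L+1$ contribute $O(L^2)$ pairs. So (a) follows from (16).

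**Part (b).** Put $M=\lceil(U+1)/\eta\rceil$, so that $U/\eta\le M\le3U/\eta$. Let $\mathcal L$ be the set of integers $\ell$ with $|\ell-y/\eta|<2$. It has at most four elements, and they are positive because $y\ge2\eta$. For $\ell\in\mathcal L$, put
$$W_\ell=\sum_{0\le m<M}V_mV_{m+\ell}.$$
The four indices $m,m+\ell,m',m'+\ell$ are distinct for all but at most $3M$ pairs $(m,m')$. Hence (15) gives
$$\limsup_{x\to\infty}\mathbb E(W_\ell-\gamma^2M)^2\ll M\eta^{-3}.$$
Let $\mathcal X$ be the set of $t\le x$ such that $W_\ell(t)>(\gamma^2+1)M$ for some $\ell\in\mathcal L$. By Chebyshev's inequality,
$$\limsup_{x\to\infty}\frac{\#\mathcal X}{x}\ll\frac1{\eta^3M}\le\frac1{\eta^2U}. \tag{17}$$

Let $R+L<p\le x$, and let $t\in[p-L,p)$ be an integer. Every pair counted by $Q(p)$ has $p'\in t+I_m$ and $p''\in t+I_{m+\ell}$ for some $0\le m<M$ and $\ell\in\mathcal L$. If $t\notin\mathcal X$, then (14) gives
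$$Q(p)\le100\eta^2\sum_{\ell\in\mathcal L}W_\ell(t)\le1200(\gamma^2+1)\eta U .$$
Take $C_0=1200(\gamma^2+1)$. If $Q(p)>C_0\eta U$, then all $\lfloor L\rfloor$ integers in $[p-L,p)$ belong to $\mathcal X$. By the Cauchy–Schwarz inequality and (16), the number of such $p$ is at most
$$\frac1{\lfloor L\rfloor}\sum_{t\in\mathcal X}\varpi(t)\ll\frac{(x\,\#\mathcal X)^{1/2}}{L}.$$
There are $o(x/L)$ primes up to $R+L$, so (17) completes the proof. $\blacksquare$

## 6 Some auxiliary results

For distinct integers $h_1,\dots,h_r$, let $\rho_p(h)$ be the number of residue classes they occupy modulo $p$. Put
$$\sigma_p(h)=\Big(1-\frac{\rho_p(h)}p\Big)\Big(1-\frac1p\Big)^{-r},\qquad\mathfrak S(h)=\prod_p\sigma_p(h).$$
We keep the notation $L$, $R$, $\chi$ and $\Theta$ of Section 5.3. The first lemma is a Goldston–Yıldırım estimate, and we follow the method of [10, Appendix D].

**Lemma 2.** *There are real constants $\gamma_a$, depending only on $a$ and $\chi$, with the following property. If $a_1,\dots,a_r$ are positive integers with sum at most $8$, then, uniformly over distinct integers $h_1,\dots,h_r\in[1,L^2]$,*
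$$\frac{(\log R)^r}{x}\sum_{t\le x}\prod_{j=1}^r\Theta(t+h_j)^{a_j}=\big(\gamma_{a_1}\cdots\gamma_{a_r}+o(1)\big)\mathfrak S(h)+o(1).$$

**Proof.** Expand the divisor sums, with variables $d_{jl}\le R$ for $j\le r$ and $l\le a_j$. In the average over $t$, replace the proportion of $t\le x$ satisfying all the conditions $d_{jl}\mid t+h_j$ by their natural density. The total error is $O(R^8/x)$, which is negligible.

Write $e^v\chi(v)=\int\phi(\xi)e^{-\mathrm iv\xi}\,d\xi$, where $\phi$ is a Schwartz function. Then $\chi(\log d/\log R)=\int\phi(\xi)d^{-z}\,d\xi$ with $z=(1+\mathrm i\xi)/\log R$. By the Chinese remainder theorem, the average becomes
$$\int\prod_pE_p\ \prod_{j,l}\phi(\xi_{jl})\,d\xi_{jl},\qquad E_p=\frac1p\sum_{t\bmod p}\ \prod_{j:\,p\mid t+h_j}\alpha_j(p),\qquad \alpha_j(p)=\prod_{l\le a_j}(1-p^{-z_{jl}}).$$
The series and the Euler product converge absolutely, and they are bounded by $\prod_p(1+O(p^{-1-1/\log R}))\ll L^{O(1)}$. Since $\phi$ decays rapidly, we may restrict the integral to $|\xi_{jl}|\le L^{1/2}$ at a cost of $o(L^{-r})$. In this range $|z_{jl}|\ll L^{-1/2}$.

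Put $E_{p,j}=1+(\alpha_j(p)-1)/p$. For $p>L^2$ the $h_j$ are distinct modulo $p$, so both $E_p/\prod_jE_{p,j}$ and $\sigma_p(h)$ are $1+O(p^{-2})$. For $p\le L^2$ we have $\alpha_j(p)\ll L^{-1/2}\log p$, and therefore
$$\frac{E_p}{\prod_jE_{p,j}}=\sigma_p(h)+O\Big(\frac{\log p}{p\sqrt L}\Big).$$
Since $0\le\sigma_p\le1+O(1/p)$, multiplying these estimates gives
$$\prod_pE_p=\big(\mathfrak S(h)+O(L^{-1/3})\big)\prod_{j=1}^r\prod_pE_{p,j}. \tag{18}$$

Fix $j$. For nonempty $I\subseteq\{1,\dots,a_j\}$, write $z_I=\sum_{l\in I}z_{jl}$. Then
$$E_{p,j}=1+\sum_I(-1)^{|I|}p^{-1-z_I},\qquad\sum_I(-1)^{|I|}=-1 .$$
The ratio of $E_{p,j}$ to the Euler factor at $p$ of $\prod_I\zeta(1+z_I)^{(-1)^{|I|}}$ is $1+O(p^{-2})$, and it tends to $1$ for each fixed $p$. Using $\zeta(1+z)\sim1/z$, we obtain, uniformly in our range,
$$\prod_pE_{p,j}=\frac{1+o(1)}{\log R}\,G_{a_j}(\xi_{j1},\dots,\xi_{ja_j}),\qquad G_a(\xi)=\prod_I\Big(\sum_{l\in I}(1+\mathrm i\xi_l)\Big)^{(-1)^{|I|+1}}.$$
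The function $G_a$ has polynomial growth. Inserting this into (18) and integrating proves the lemma, with $\gamma_a=\int G_a(\xi)\prod_l\phi(\xi_l)\,d\xi_l$. The case $r=1$ shows that $\gamma_a$ is real. $\blacksquare$

The second lemma is Gallagher's theorem [7] for a product of intervals.

**Lemma 3.** *Fix $r\geq 1$ and $C_4\ge1$. Let $J_1,\dots,J_r\subseteq[1,C_4H]$ each consist of $H+O(1)$ consecutive integers. As $H\to\infty$, the sum of $\mathfrak S(h)$ over $h\in J_1\times\dots\times J_r$ with distinct coordinates is $(1+o(1))H^r$.*

**Proof.** The case $r=1$ is trivial, so let $r\ge2$. Constants in this proof may depend on $r$ and $C_4$, and averages are over the $(1+o(1))H^r$ tuples in the statement. Fix a large $w$, and write $\mathfrak S=\mathfrak S_{\le w}\mathfrak S_{>w}$ according to the size of $p$.

Each $\sigma_p$ has mean $1$ on $(\mathbb Z/p\mathbb Z)^r$. By periodicity and the Chinese remainder theorem, the average of $\mathfrak S_{\le w}$ tends to $1$. Also $0\le\mathfrak S_{\le w}\ll(\log w)^r$.

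For $p>w$ we have $1-O(p^{-2})\le\sigma_p\le1+O(1/p)$. Moreover, $\sigma_p=1+O(p^{-2})$ unless $p$ divides some difference $h_a-h_b$ with $a\neq b$. By the inequality of arithmetic and geometric means, for some constant $C_5$,
$$1-O(1/w)\le\mathfrak S_{>w}\le\big(1+O(1/w)\big)\binom r2^{-1}\sum_{a<b}\ \prod_{p>w,\ p\mid h_a-h_b}\Big(1+\frac{C_5}p\Big).$$
The difference $h_a-h_b$ is nonzero and of size $O(H)$, so a given integer $v$ divides it for a proportion $O(1/v)$ of the tuples. Expanding the last product, we find that its average is at most
$$1+O\Big(\prod_{p>w}(1+C_5p^{-2})-1\Big)=1+O(1/w).$$
Together with the pointwise lower bound, this shows that $|\mathfrak S_{>w}-1|$ has average $O(1/w)$. Hence the average of $\mathfrak S$ is $1+o(1)+O((\log w)^r/w)$. Let $H\to\infty$, and then $w\to\infty$. $\blacksquare$
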